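\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\barPh}{\overline{\Phi}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\title[The Simes test under negative Gaussian dependence]{Worst-case size of the Simes test under negative Gaussian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The one-sided Simes test can exceed its nominal level $\alpha$ when its $n$ Gaussian statistics are negatively correlated. The best available dimension-free bound on the excess under nonpositive correlations is $\alpha^2/2+O(\alpha^3)$, and its sharpness has been left open. We determine the worst case. As $\alpha\downarrow0$, uniformly in $n\ge2$, the largest excess is asymptotic to
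\[
(2\log2)\,\alpha^2\Big(1-\frac1n\Big)\,r\,\alpha^{2r},
\qquad
r=\min\Big\{\frac1{n-1},\frac1{2\log(1/\alpha)}\Big\},
\]
and it is attained asymptotically by the common correlation $-r$. The supremum over all dimensions is therefore asymptotic to $(\log 2/e)\,\alpha^2/\log(1/\alpha)$. The upper bound is explicit at finite levels: at $\alpha=0.05$ the size is below $0.0507$ in every dimension. We also show that the logarithmic gain is lost when positive correlations are admitted alongside the negative ones. The excess can then be at least $(1/2-o(1))\alpha^2$, even if every negative correlation is arbitrarily close to zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Simes test \cite{Simes} rejects a global null hypothesis when the $k$th smallest of $n$ $p$-values is at most $k\alpha/n$ for some $k$. Its size equals the false discovery rate of the Benjamini--Hochberg procedure under the global null, and it bounds the familywise error rates of the Hochberg and Hommel procedures. For one-sided Gaussian tests, the size is exactly $\alpha$ under independence and at most $\alpha$ under nonnegative correlations \cite{BY}. Under nonpositive correlations the inequality reverses \cite{BSW}. Such correlations are common: they occur for deviations from a sample mean and for the Gaussian limits of multinomial cell counts.

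How large can the size be in this case? Failure of the nominal level has been known since the work of Hochberg and Rom \cite{HR} and Samuel-Cahn \cite{SC}. Dimension-free upper bounds are recent. Chi, Ramdas and Wang \cite{CRW} obtained $\alpha+2\alpha^2+O(\alpha^3)$, and Lyu and Wang \cite{LW} lowered the coefficient to $1/2$ without claiming sharpness.

We identify the order and the constant, simultaneously in the level and the dimension. The key point is that a correlation $-r$ matters in two opposite ways. Raising one statistic lowers its partner at speed $r$, which creates the excess. It also reduces the chance that both are extreme, by a factor close to $\alpha^{2r}$. The product $r\alpha^{2r}$ is largest when $r$ is of order $1/\log(1/\alpha)$, so the least favourable correlation is weak.

\subsection{Main contributions}
We first bound the excess size by a sum over pairs of statistics (Theorem~\ref{thm:pairs}). The bound is explicit and holds for every nonpositive correlation matrix, singular or not. It shows that the excess is $O(\alpha^2/\max\{n,\log(1/\alpha)\})$. In particular, at a fixed conventional level the Simes test becomes exact as $n\to\infty$, uniformly over this class.

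Our main result, Theorem~\ref{thm:sharp}, shows that this bound is asymptotically sharp, uniformly in $n$. A least favourable matrix is equicorrelated. There is a transition at $n\approx2\log(1/\alpha)$, beyond which positive semidefiniteness limits the common correlation.

Finally, we consider matrices with entries of both signs. Since nonnegative correlations make the test conservative, one might expect purely nonpositive matrices to be the worst. Theorem~\ref{thm:mixed} shows that they are not: mixed signs can multiply the worst-case excess by a factor of order $\log(1/\alpha)$. For mixed signs we prove only a lower bound.

\subsection{Related work}
Sarkar \cite{Sarkar} and Benjamini and Yekutieli \cite{BY} proved validity under positive dependence. Under arbitrary dependence, the size can reach $\min\{1,\alpha\sum_{k\le n}1/k\}$ \cite{Hommel83}. The bounds of \cite{CRW,LW} add the probabilities of crossings at different ranks. They do not use the cancellation that makes the test exact under independence, and so retain a term of order $\alpha^2$ even there.

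We start instead from the leave-one-out decomposition used in \cite{BY}, which preserves this cancellation. We then regress the other statistics on the omitted one and count threshold crossings. Lyu and Wang \cite[Theorem 3.1]{LW} use such a regression for a stability bound in fixed dimension. Here the sign condition controls the crossings in all dimensions at once.

The mixed-sign example rests on the fact that a common correlation of order $1/\log N$ multiplies the intensity of the extremes of $N$ Gaussian variables by a lognormal factor. This effect goes back to Mittal and Ylvisaker \cite{MY}. The conditional $p$-value form in Lemma~\ref{lem:tilt} appears in Ota \cite{Ota}.

Two-sided Gaussian tests pose a different problem, for which no violation of the Simes inequality is known. Zhang \cite{Zhang} proves validity at small levels in each fixed dimension, and Wei \cite{Wei} proves the bound $e\alpha$ in general. We do not resolve that problem.

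\subsection{Notation}
The standard normal density and upper tail are $\ph$ and $\barPh$, and $\lambda=\ph/\barPh$ is the hazard rate. We put $z(u)=\barPh^{-1}(u)$ and $\ell=\log(1/\alpha)$. Sums over $i\ne j$ run over ordered pairs.

\subsection{Organization}
Section~\ref{sec:setup} states the extremal problem, and Section~\ref{sec:neg} solves it. Section~\ref{sec:mixed} treats mixed signs. Section~\ref{sec:num} evaluates the bound at conventional levels, and Section~\ref{sec:concl} concludes. All proofs are in the appendices.

\section{Setup and the extremal problem}\label{sec:setup}

Let $X\sim N(0,\Sigma)$, where $\Sigma$ is an $n\times n$ correlation matrix, and let $p_i=\barPh(X_i)$. The size of the Simes test is
\[
s(\Sigma,\alpha)=\Pbb\big(p_{(k)}\le k\alpha/n\text{ for some }1\le k\le n\big).
\]
Let $\cN_n$ be the set of correlation matrices whose off-diagonal entries are all nonpositive. For $\Sigma\in\cN_n$, write
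\[
r_{ij}=-\Sigma_{ij}\in[0,1],\qquad h=\alpha/n,\qquad z_k=z(kh).
\]
The critical values satisfy $z_1>\dots>z_n=z(\alpha)$. The quantity to be determined is the worst-case excess
\[
\Delta_n(\alpha)=\sup_{\Sigma\in\cN_n}s(\Sigma,\alpha)-\alpha,\qquad n\ge2.
\]

\section{Nonpositive correlations}\label{sec:neg}

\subsection{A finite-level bound}
For $z>0$ and $0\le r<1$, define
\[
\psi(r,z)=\frac{r}{\sqrt{1-r^2}}\exp\Big(-\frac{rz^2}{1-r}\Big),
\]
and extend it continuously by $\psi(1,z)=0$. Define also
\[
a_l(\alpha)=l\log l\,\frac{(l\alpha)^{l-2}}{(l-2)!},
\qquad
A(\alpha)=\sum_{l\ge2}a_l(\alpha).
\]
The series converges for $\alpha<1/e$, and $A(\alpha)=2\log2+O(\alpha)$.

\begin{theorem}[Pairwise bound on the excess]\label{thm:pairs}
For $n\ge2$, $\Sigma\in\cN_n$ and $0<\alpha<1/2$, we have
\begin{equation}\label{eq:pairs}
0\le s(\Sigma,\alpha)-\alpha
\le\frac{\alpha^2}{n^2}\sum_{i\ne j}\sum_{l=2}^n a_l(\alpha)\,\psi(r_{ij},z_l).
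\end{equation}
\end{theorem}

The left inequality is due to \cite{BSW}. The right side vanishes at independence, and a pair contributes nothing when its correlation is either $0$ or $-1$. Maximising over the correlations gives bounds that require no knowledge of $\Sigma$.

\begin{corollary}\label{cor:explicit}
For $0<\alpha\le0.3$ and $n\ge2$, we have
\begin{equation}\label{eq:explicit}
\Delta_n(\alpha)\le\alpha^2A(\alpha)\min\Big\{\frac1{e\,z(\alpha)^2},\frac1n\Big\}.
\end{equation}
\end{corollary}

The same bound applies in the presence of false null hypotheses to the familywise error procedures built on the Simes test.

\begin{corollary}\label{cor:fwer}
Let $T\sim N(\theta,\Sigma)$ have unit variances, and test $H_i:\theta_i\le0$ with the $p$-values $\barPh(T_i)$. Suppose that the correlations between distinct true-null statistics are nonpositive. For $0<\alpha\le0.3$, the procedures of Hochberg \cite{Hochberg} and Hommel \cite{Hommel88} have familywise error rate at most
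\[
\alpha+\frac{\alpha^2A(\alpha)}{e\,z(\alpha)^2}.
\]
\end{corollary}

\subsection{The sharp worst case}
At small levels, the term $l=2$ in \eqref{eq:pairs} accounts for the whole worst-case excess.

\begin{theorem}[Worst-case excess, uniformly in the dimension]\label{thm:sharp}
Let $r_*=\min\{1/(n-1),1/(2\ell)\}$. Then we have
\begin{equation}\label{eq:sharp}
\lim_{\alpha\downarrow0}\ \sup_{n\ge2}
\left|\frac{\Delta_n(\alpha)}{(2\log2)\,\alpha^2(1-1/n)\,r_*e^{-2r_*\ell}}-1\right|=0.
\end{equation}
The same limit holds when $\Delta_n(\alpha)$ is replaced by the excess size of the equicorrelated matrix with correlation $-r_*$.
\end{theorem}

When $n-1\le2\ell$, the optimal correlation $-1/(2\ell)$ is feasible for all pairs at once. When $n-1>2\ell$, the matrix in the theorem has correlation $-1/(n-1)$. This is the correlation matrix of the deviations of $n$ independent standard normal variables from their mean.

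\begin{corollary}\label{cor:dimfree}
As $\alpha\downarrow0$, we have
\[
\sup_{n\ge2}\ \sup_{\Sigma\in\cN_n}s(\Sigma,\alpha)
=\alpha+\Big(\frac{\log2}{e}+o(1)\Big)\frac{\alpha^2}{\log(1/\alpha)}.
\]
\end{corollary}

Thus no bound of the form $\alpha+c\alpha^2$ with $c>0$ is sharp for this class.

\section{Correlations of both signs}\label{sec:mixed}

For $\varepsilon>0$, let $\cC_\varepsilon$ be the set of positive definite correlation matrices, of any dimension, whose entries are all at least $-\varepsilon$.

Fix an integer $J\ge2$ and a number $\tau>0$. Let $V_1,\dots,V_J$ be jointly Gaussian and standard, with common correlation $-1/(J-1)$, and put
\[
W_j=e^{\tau V_j-\tau^2/2},\qquad
\beta_j=\frac{\alpha}{J-\alpha(J-j)}.
\]

\begin{theorem}[Excess under mixed signs]\label{thm:mixed}
For every $\alpha\in(0,1)$ and $\varepsilon>0$, we have
\begin{equation}\label{eq:mixed}
\sup_{\Sigma\in\cC_\varepsilon}s(\Sigma,\alpha)
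\ge1-\E\prod_{j=1}^J(1-\beta_jW_j)_+ .
\end{equation}
Consequently,
\begin{equation}\label{eq:half}
\liminf_{\alpha\downarrow0}\ \inf_{\varepsilon>0}\
\frac{\sup_{\Sigma\in\cC_\varepsilon}s(\Sigma,\alpha)-\alpha}{\alpha^2}\ge\frac12.
\end{equation}
\end{theorem}

The example has $J$ groups of equal size. Group $j$ loads weakly on $V_j$, and the groups reach their smallest $p$-values on widely separated scales. On the scale of group $j$, the later groups look uniform and help it to cross the Simes boundary, as they would under independence. On their own scales, their extremes tend to occur when group $j$ has none. This removes most of the overlap between the rejection events of different groups, which under independence has probability about $\binom J2(\alpha/J)^2$.

\section{Numerical values}\label{sec:num}

Table~\ref{tab} evaluates the dimension-free part of \eqref{eq:explicit}. The tail of the series $A(\alpha)$ is bounded geometrically by means of
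\[
\frac{a_{l+1}(\alpha)}{a_l(\alpha)}
\le e\alpha\,\frac{l}{l-1}\,\frac{\log(l+1)}{\log l},
\]
whose right side decreases in $l$.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$\alpha$ & bound on $A(\alpha)$ & size bound from \eqref{eq:explicit} & size bound of \cite{LW}\\
\midrule
$0.01$ & $1.49$ & $0.010011$ & $0.010052$\\
$0.05$ & $2.02$ & $0.05069$ & $0.05147$\\
$0.10$ & $3.08$ & $0.10690$ & $0.10704$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the size, valid for all $n$ and all $\Sigma\in\cN_n$.}
\label{tab}
\end{table}

The excess bound increases with $\alpha$. Running the Simes, Hochberg or Hommel procedure at level $0.0493$ therefore guarantees level $0.05$ under any nonpositive correlations among the true nulls.

\section{Conclusion}\label{sec:concl}

We have found the asymptotic worst-case excess of the one-sided Simes test under nonpositive Gaussian correlations, uniformly in the number of tests. It has order $\alpha^2/\max\{n,\log(1/\alpha)\}$, and equicorrelation is asymptotically least favourable. With correlations of both signs, the worst-case excess is at least $(1/2-o(1))\alpha^2$. Whether $1/2$ is the sharp coefficient over all Gaussian correlation matrices is not settled here.

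\appendix

\section{Auxiliary lemmas}

We use the standard facts that $\lambda$ is increasing, $\lambda(z)\ge z$, $\lambda(z)/z\to1$ as $z\to\infty$, and $z(u)^2\sim2\log(1/u)$ as $u\downarrow0$. Differentiating $\barPh(z(u))=u$ gives
\begin{equation}\label{eq:spacing}
z(v)-z(v')=\int_v^{v'}\frac{du}{u\,\lambda(z(u))}
\le\frac{\log(v'/v)}{\lambda(z(v'))},\qquad 0<v<v'<1.
\end{equation}

The map $\Sigma\mapsto s(\Sigma,\alpha)$ is continuous, because the boundary of the rejection region lies in the union of the null sets $\{X_i=z_k\}$. Replacing $\Sigma$ by $(1-\delta)\Sigma+\delta I$ and letting $\delta\downarrow0$ therefore reduces our inequalities to positive definite matrices.

\begin{lemma}\label{lem:cond}
Let $\Sigma\in\cN_n$ be positive definite, let $i\ne j$, and let $x,y,z\ge0$. For every integer $m\ge0$, conditionally on $X_i=x$ and $X_j=y$, the probability that at least $m$ of the remaining coordinates are at least $z$ is at most $\{n\barPh(z)\}^m/m!$.
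\end{lemma}

\begin{proof}
The inverse $B$ of the covariance matrix of $(X_i,X_j)$ has nonnegative entries. For $a\notin\{i,j\}$, the vector $c_a=(\Sigma_{ai},\Sigma_{aj})^\top$ has nonpositive entries. Hence the conditional means $c_a^\top B(x,y)^\top$ are nonpositive. The conditional covariances $\Sigma_{ab}-c_a^\top Bc_b$ are nonpositive for $a\ne b$ and at most one for $a=b$.

Each remaining coordinate is therefore at least $z$ with conditional probability at most $\barPh(z)$. By Slepian's inequality \cite{Slepian}, an upper orthant probability of a Gaussian vector with nonpositive correlations is at most the product of its marginal probabilities. A union bound over the subsets of size $m$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:loo}
Define
\[
R_i=\max\big\{1\le l\le n:\ \#\{j\ne i:X_j\ge z_l\}\ge l-1\big\},
\qquad
g_{i,k}(x)=\Pbb(R_i\ge k\mid X_i=x).
\]
Then we have
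\begin{equation}\label{eq:loo}
s(\Sigma,\alpha)-\alpha
=h\sum_{i=1}^n\sum_{k=2}^n\int_0^1
\big\{g_{i,k}(z(khu))-g_{i,k}(z((k-1)hu))\big\}\,du.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the largest $l$ such that at least $l$ of the $p$-values are at most $lh$, with $R=0$ if there is no such $l\ge1$. Then $R\le R_i$, and $p_i\le hR_i$ implies $R=R_i$. Thus $p_i\le hR_i$ if and only if $p_i\le hR$. By maximality, exactly $R$ indices have this property. It follows that
\[
\1\{R\ge1\}=\sum_{i=1}^n\sum_{k=1}^n\frac1k\,\1\{p_i\le kh,\ R_i=k\}.
\]
Since $p_i$ is uniform, the $(i,k)$ term has expectation
\[
h\int_0^1(g_{i,k}-g_{i,k+1})(z(khu))\,du.
\]
Sum over $k$ and $i$, using $g_{i,1}=1$, $g_{i,n+1}=0$ and $nh=\alpha$.
\end{proof}

\begin{lemma}\label{lem:tilt}
Suppose that $u\to0$, $\rho\ge0$ and $\rho\log(1/u)\to c\in[0,\infty)$. For each fixed $v$, we have
\[
\frac1u\,\barPh\Big(\frac{z(u)-\sqrt\rho\,v}{\sqrt{1-\rho}}\Big)\to e^{\sqrt{2c}\,v-c}.
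\]
\end{lemma}

\begin{proof}
Write $z=z(u)$, and let $y$ be the argument of $\barPh$. Then $\rho\to0$, $\rho z^2\to2c$, $y/z\to1$, and
\[
\frac{y^2-z^2}{2}
=\frac{\rho z^2-2\sqrt\rho\,zv+\rho v^2}{2(1-\rho)}
\to c-\sqrt{2c}\,v.
\]
The claim follows from $\barPh=\ph/\lambda$ and $\lambda(y)/\lambda(z)\to1$.
\end{proof}

\section{Proofs in Section~\ref{sec:neg}: nonpositive correlations}

Assume that $\Sigma\in\cN_n$ is positive definite, and fix $i$. For $j\ne i$, put
\[
Y_j=X_j+r_{ij}X_i,\qquad X_j(t)=Y_j-r_{ij}t.
\]
The vector $Y$ is independent of $X_i$, so $(X_j(t))_{j\ne i}$ has the law of $(X_j)_{j\ne i}$ given $X_i=t$. Let $R_i(t)$ be $R_i$ computed from this vector. Then $g_{i,k}(t)=\Pbb(R_i(t)\ge k)$. Each $X_j(t)$ is nonincreasing in $t$, and hence so are $R_i(t)$ and $g_{i,k}(t)$.

If $r_{ij}>0$, the path $X_j(t)$ meets $z_l$ at the single time $t_{j,l}=(Y_j-z_l)/r_{ij}$. This time has density
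\[
t\mapsto r_{ij}f_{r_{ij}}(z_l\mid t),
\qquad
f_r(z\mid t)=\frac1{\sqrt{1-r^2}}\,\ph\Big(\frac{z+rt}{\sqrt{1-r^2}}\Big).
\]
Given $t_{j,l}=t$, the vector $(X_a(t))_{a\ne i,j}$ has the law of $(X_a)_{a\ne i,j}$ given $X_i=t$ and $X_j=z_l$. Lemma~\ref{lem:cond} applies to it when $t\ge0$, since $z_l>0$ for $\alpha<1/2$.

\subsection{Proof of Theorem~\ref{thm:pairs}}
Every integrand in \eqref{eq:loo} is nonnegative because $g_{i,k}$ is nonincreasing. This proves the left inequality.

\smallskip\noindent\emph{Counting crossings.}
Let $0\le x<x'$, and suppose that $R_i(x)\ge k>R_i(x')$. For some $l\ge k$, at least $l-1$ paths are at or above $z_l$ at time $x$, and fewer are at time $x'$. By continuity, there is a last time in $[x,x')$ at which at least $l-1$ paths are at or above $z_l$. At that time some path $j$ with $r_{ij}>0$ equals $z_l$, and at least $l-2$ others are at or above $z_l$. A union bound over $(j,l)$ and Lemma~\ref{lem:cond}, with $n\barPh(z_l)=l\alpha$, give
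\[
g_{i,k}(x)-g_{i,k}(x')
\le\sum_{l=k}^n\frac{(l\alpha)^{l-2}}{(l-2)!}
\sum_{j\ne i}\int_x^{x'}r_{ij}f_{r_{ij}}(z_l\mid t)\,dt.
\]
Insert this into \eqref{eq:loo}. For fixed $l$ and $u$, the intervals for $k=2,\dots,l$ join to form $[z(lhu),z(hu)]$. Therefore
\begin{equation}\label{eq:cross}
s(\Sigma,\alpha)-\alpha
\le h\sum_{i\ne j}\sum_{l=2}^n\frac{(l\alpha)^{l-2}}{(l-2)!}\,I_l(r_{ij}),
\end{equation}
where
\[
I_l(r)=\int_0^1\int_{z(lhu)}^{z(hu)}rf_r(z_l\mid t)\,dt\,du.
\]

\smallskip\noindent\emph{Bounding the integral.}
On the domain of integration we have $t\ge z_l>0$, so
\[
rf_r(z_l\mid t)\le rf_r(z_l\mid z_l)=\ph(z_l)\,\psi(r,z_l).
\]
By \eqref{eq:spacing}, the inner interval has length at most $\log l/\lambda(z_l)$. Since $\ph(z_l)/\lambda(z_l)=lh$, we obtain
\[
I_l(r)\le h\,l\log l\;\psi(r,z_l).
\]
Substitution in \eqref{eq:cross} proves \eqref{eq:pairs}. Singular matrices follow by continuity. \qed

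\subsection{Proofs of Corollaries~\ref{cor:explicit} and~\ref{cor:fwer}}
Write $z=z(\alpha)$, which exceeds $1/2$ for $\alpha\le0.3$. Since $\psi$ is nonincreasing in its second argument, Theorem~\ref{thm:pairs} gives
\begin{equation}\label{eq:simple}
s(\Sigma,\alpha)-\alpha\le\frac{\alpha^2A(\alpha)}{n^2}\sum_{i\ne j}\psi(r_{ij},z).
\end{equation}
With $y=r/(1-r)$, we have $\psi(r,z)\le ye^{-z^2y}\le1/(ez^2)$. This is the first bound in \eqref{eq:explicit}.

For the second, observe that
\[
-\tfrac12\log(1-r^2)\le\frac{r^2}{2(1-r^2)}\le\frac y4.
\]
Thus $\psi(r,z)\le re^{-by}\le re^{-br}$, where $b=z^2-1/4>0$. The function
\[
m_b(r)=\max_{0\le x\le r}xe^{-bx}
\]
equals $re^{-br}$ on $[0,1/b]$ and is constant afterwards, so it is concave and nondecreasing. Positive semidefiniteness, applied to the all-ones vector, gives $\sum_{i\ne j}r_{ij}\le n$. Jensen's inequality in \eqref{eq:simple} now yields
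\begin{equation}\label{eq:jensen}
\Delta_n(\alpha)\le\alpha^2A(\alpha)\Big(1-\frac1n\Big)\,m_b\Big(\frac1{n-1}\Big).
\end{equation}
As $m_b(r)\le r$, Corollary~\ref{cor:explicit} follows.

Hommel's procedure is the closure of the Simes test, and it rejects every hypothesis rejected by Hochberg's procedure. A false rejection by either therefore implies that the Simes test rejects on the set of true nulls. This event only grows when the true-null means are raised to zero. Corollary~\ref{cor:fwer} follows from Corollary~\ref{cor:explicit}; the case of at most one true null is immediate. \qed

\subsection{Proofs of Theorem~\ref{thm:sharp} and Corollary~\ref{cor:dimfree}}
\emph{Upper bound.}
We have $m_b(r)=m_1(br)/b$. Since $m_1$ is concave and nondecreasing with $m_1(0)=0$, the ratio $m_1(cx)/m_1(x)$ lies between $1$ and $c$ for all $c,x>0$. As $b/(2\ell)\to1$, it follows that $m_b(r)/m_{2\ell}(r)\to1$ uniformly in $r>0$. Moreover, $m_{2\ell}(1/(n-1))=r_*e^{-2r_*\ell}$ and $A(\alpha)\to2\log2$. Hence \eqref{eq:jensen} gives the upper bound in \eqref{eq:sharp}.

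\smallskip\noindent\emph{A lower bound from isolated crossings.}
Fix $i$ and $0\le x<x'$. For $j\ne i$ with $r_{ij}>0$, let $B_j$ be the event that $t_{j,2}\in[x,x')$ and that, at time $t_{j,2}$, the paths indexed by $a\notin\{i,j\}$ satisfy both of the following conditions:
\begin{enumerate}
\item none is at or above $z_2$;
\item for each $3\le l\le n$, fewer than $l-2$ are at or above $z_l$.
\end{enumerate}
On $B_j$ we have $X_j(x)\ge z_2$, so $R_i(x)\ge2$. At time $x'$, no path is at or above $z_2$, and for $l\ge3$ at most $l-2$ paths are at or above $z_l$. Thus $R_i(x')=1$.

The events $B_j$ are disjoint. Indeed, if $j\ne j'$ and $t_{j,2}\le t_{j',2}$, then $X_{j'}(t_{j,2})\ge z_2$, which excludes $B_j$. By Lemma~\ref{lem:cond}, given $t_{j,2}=t\ge0$, one of the two conditions fails with probability at most
\[
\eta(\alpha)=2\alpha+\sum_{l\ge3}\frac{(l\alpha)^{l-2}}{(l-2)!}=O(\alpha).
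\]
Keeping only the terms $k=2$ in \eqref{eq:loo}, we conclude that
\begin{equation}\label{eq:lower}
s(\Sigma,\alpha)-\alpha\ge\{1-\eta(\alpha)\}\,h\sum_{i\ne j}I_2(r_{ij}).
\end{equation}
By continuity, this also holds for singular matrices with all $r_{ij}<1$.

\smallskip\noindent\emph{The equicorrelated matrix.}
It suffices to work along an arbitrary sequence of pairs $(\alpha,n)$ with $\alpha\to0$. Take $r_{ij}=r=r_*$, which defines a correlation matrix because $r\le1/(n-1)$. Write $z=z_2$. Then $r\to0$, $z\to\infty$ and $2r\ell\le1$. Also $r\log n\to0$, as one sees by separating the cases $n-1\le2\ell$ and $n-1>2\ell$. Since $z^2=(2+o(1))\{\ell+\log(n/2)\}$, we obtain
\[
rz^2=2r\ell+o(1).
\]

Fix $u\in(0,1)$. By \eqref{eq:spacing}, the interval $[z(2hu),z(hu)]$ lies in $[z,z+\log(2/u)/z]$ and has length $(1+o(1))\log2/z$. Uniformly for $t$ in this interval,
\[
\frac{f_r(z\mid t)}{\ph(z)}
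=\frac1{\sqrt{1-r^2}}\exp\Big(-\frac{2rzt+r^2t^2+r^2z^2}{2(1-r^2)}\Big)
=(1+o(1))\,e^{-2r\ell}.
\]
Furthermore, $\ph(z)=2h\lambda(z)=(1+o(1))\,2hz$. Fatou's lemma in $u$ gives
\[
\liminf\frac{I_2(r)}{(2\log2)\,h\,re^{-2r\ell}}\ge1.
\]
Inserting this in \eqref{eq:lower}, with $h^2n(n-1)=\alpha^2(1-1/n)$, matches the upper bound. This proves Theorem~\ref{thm:sharp}.

Finally, $(1-1/n)r_*e^{-2r_*\ell}\le1/(2e\ell)$ for all $n$, with asymptotic equality at $n=\lfloor2\ell\rfloor$. Corollary~\ref{cor:dimfree} follows from the uniformity in \eqref{eq:sharp}. \qed

\section{Proofs in Section~\ref{sec:mixed}: correlations of both signs}

We use the following form of the ballot theorem \cite{Takacs}. If $\Pi$ is a Poisson process of rate $w>0$ and $\beta>0$, then
\begin{equation}\label{eq:ballot}
\Pbb\big(\Pi(x)>x/\beta\text{ for some }x>0\big)=\min\{1,\beta w\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:mixed}}
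\emph{Construction.}
Let $k\to\infty$ through the integers, with $\alpha$, $J$ and $\tau$ fixed. For $1\le j\le J$, put
\[
N_j=2^{k^j},\qquad\rho_j=\frac{\tau^2}{2\log N_j},
\]
and define
\[
X_{j,a}=\sqrt{\rho_j}\,V_j+\sqrt{1-\rho_j}\,\xi_{j,a},\qquad1\le a\le N_j.
\]
Here the $\xi_{j,a}$ are independent standard normal variables, independent of $V$. Repeat each $X_{j,a}$ exactly $N_J/N_j$ times. This gives $n=JN_J$ statistics, with correlation matrix $\Sigma^{(k)}$. Its only negative entries are $-\sqrt{\rho_j\rho_m}/(J-1)$ for $j\ne m$, and they tend to zero. For large $k$, the matrix $\Sigma^{(k)}$ is therefore a limit of matrices in $\cC_\varepsilon$. It suffices to bound $\liminf_k s(\Sigma^{(k)},\alpha)$ from below.

Let $C_j(t)=\#\{a:\barPh(X_{j,a})\le t\}$. The empirical distribution function of all $n$ $p$-values is
\[
F(t)=\frac1J\sum_{j=1}^J\frac{C_j(t)}{N_j}.
\]
The Simes test rejects whenever $F(t)\ge t/\alpha$ for some $t>0$.

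\smallskip\noindent\emph{Conditional limits.}
Condition on $V$, so that the $X_{j,a}$ are independent, and fix $x>0$. Lemma~\ref{lem:tilt} with $c=\tau^2/2$ shows that $C_j(x/N_j)$ has conditional mean tending to $xW_j$. By the Poisson approximation of multinomial counts, the processes $x\mapsto C_j(x/N_j)$ converge jointly, in finite-dimensional distributions, to independent Poisson processes $\Pi_j$ with rates $W_j$.

For $m>j$ we have $\rho_m\log N_j\to0$. By Lemma~\ref{lem:tilt} with $c=0$, the binomial variable $C_m(x/N_j)$ has mean $(1+o(1))\,xN_m/N_j$, which tends to infinity. Hence $N_jC_m(x/N_j)/N_m\to x$ in conditional probability. Discarding the groups $m<j$, we get
\[
JN_jF(x/N_j)\ge C_j(x/N_j)+(J-j)x+o_p(1).
\]
Rejection occurs if the left side is at least $Jx/\alpha$, and $J/\alpha-(J-j)=1/\beta_j$. For every finite set $S\subset(0,\infty)$, it follows that
\[
\liminf_k\Pbb(\text{rejection}\mid V)
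\ge\Pbb\big(\Pi_j(x)>x/\beta_j\text{ for some }j\le J,\ x\in S\mid V\big).
\]
Let $S$ increase to the positive rationals. By right-continuity, independence and \eqref{eq:ballot}, the right side increases to $1-\prod_j(1-\beta_jW_j)_+$. Fatou's lemma proves \eqref{eq:mixed}.

\smallskip\noindent\emph{Small levels.}
Keep $J$ and $\tau$ fixed, and let $\alpha\downarrow0$. Then $\beta_j=\alpha/J+O(\alpha^2)$, and a telescoping product gives $\prod_j(1-\beta_j)=1-\alpha$. Removing the positive parts in \eqref{eq:mixed} changes the expectation by at most
\[
\E\Big[\prod_j(1+W_j)\;\1\Big\{\max_j\beta_jW_j>1\Big\}\Big]=O(\alpha^3),
\]
because the $W_j$ have moments of all orders. Since $\E W_j=1$ and $\E W_jW_m=e^{-\tau^2/(J-1)}$ for $j\ne m$, expanding the product gives
\[
\E\prod_j(1-\beta_jW_j)
=1-\alpha-\big(1-e^{-\tau^2/(J-1)}\big)\sum_{j<m}\beta_j\beta_m+O(\alpha^3).
\]
The right side of \eqref{eq:mixed}, which does not depend on $\varepsilon$, is therefore
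\[
\alpha+\frac{\alpha^2}{2}\Big(1-\frac1J\Big)\big(1-e^{-\tau^2/(J-1)}\big)+O(\alpha^3).
\]
Subtract $\alpha$, divide by $\alpha^2$ and let $\alpha\downarrow0$. Letting $\tau\to\infty$ and then $J\to\infty$ proves \eqref{eq:half}. \qed

\end{document}
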